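\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title{The linearization problem for Brownian flows of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Brownian motion with values in the group of bi-H\"older homeomorphisms of the circle is driven by a white noise that can be recovered from the flow. When the one-point motions are uniformly elliptic martingales, a modulus of continuity $|\log r|^{-\alpha}$ is enough if $\alpha>\frac12$, and is not enough if $\alpha<\frac12$.
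\end{abstract}

\maketitle

\section{Introduction}

The usual way of producing random transformations of a manifold with stationary independent increments is to solve a stochastic differential equation
\begin{equation}\label{eq:SDE}
dx_t=V_0(x_t)\,dt+\sum_i V_i(x_t)\circ dW^i_t
\end{equation}
for all starting points at once. This article is about the converse, known as the \emph{linearization problem}. One is given only the transformations, with no equation and no vector fields. Can one extract from them real Brownian motions $W^i$ that account for all of their randomness?

The answer is yes in Lie groups, by the work of Yosida \cite{Yosida}, and in diffeomorphism groups, by the work of Baxendale \cite{Baxendale}; see also \cite{Kunita}. In both cases the Brownian motions are found in the tangent space of the group. Tsirelson \cite{T98} stated the problem in a form that needs no tangent space, and solved it for commutative groups and for the unitary group of a Hilbert space. The latter result covers flows that preserve the class of Lebesgue measure and act continuously on $L^2$. He left open the case of homeomorphisms.

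There is a real obstruction here. Some noises contain no Brownian motion at all \cite{TV}, and coalescing flows on the line generate such noises \cite{LJR,T04}. For translation invariant flows with a given covariance function, Warren and Watanabe \cite{WW} found an exact criterion for linearizability. A general flow of homeomorphisms comes with no covariance function. Its trajectories need not be semimartingales, and its maps may be singular even when they are H\"older continuous, so none of these results applies to it.

We show that on the circle a modulus of continuity can take the place of all differentiability and absolute continuity assumptions. The reason is that the relative motion of $N$ points is controlled by an entropy, which is at most $\log N$, while a modulus of continuity keeps these points finely spread over the circle.

Section \ref{sec:noise} recalls what we need about noises. Section \ref{sec:main} states the two main results: bi-H\"older flows are always linearizable, and the critical logarithmic exponent for elliptic flows is $\frac12$. The positive statements are proved in Section \ref{sec:proofs}. Section \ref{sec:example} contains the example showing that the exponent is sharp, and Section \ref{sec:application} an application to pathwise uniqueness.

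\section{Brownian flows and their noises}\label{sec:noise}

Write $\T=\R/\Z$. Let $\cH$ be the group of increasing homeomorphisms $g$ of $\R$ such that $g(x+1)=g(x)+1$. It is a Polish group for the uniform topology. A continuous path of homeomorphisms of $\T$ started from the identity lifts uniquely to $\cH$, so we work there. Periodic means $1$-periodic, and $|J|$ is the length of an interval $J$.

\begin{defn}
A \textbf{Brownian flow} is a continuous $\cH$-valued process $(X_{s,t})_{s\le t}$, indexed by real times, such that $X_{t,u}\circ X_{s,t}=X_{s,u}$, the maps attached to non-overlapping intervals are independent, and the law of $X_{s,t}$ depends only on $t-s$. We set $X_t=X_{0,t}$, and denote by $\cF_{s,t}$ the $\sigma$-field generated by the $X_{u,v}$ with $s\le u\le v\le t$.

The flow is \textbf{linearizable} if there is an at most countable family of independent real Brownian motions whose increments over $[s,t]$ generate $\cF_{s,t}$, up to null sets, for all $s\le t$.
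\end{defn}

Filtrations are taken complete and right-continuous. Like any continuous process with stationary independent increments, a Brownian flow starts afresh at stopping times. The times that $X_t(0)$ takes to go from one integer to a neighbouring one are thus independent, identically distributed and positive. Since $|X_t(x)-x|\le |X_t(0)|+1$, it follows that $\sup_{t\le1}\|X_t-\mathrm{id}\|_\infty$ has moments of all orders.

Linearizability can be tested by resampling. Let $A=A(n,\eta)$ be the random set obtained by selecting each dyadic interval of length $2^{-n}$ with probability $\eta$, independently of the other intervals and of the flow. Let $X^A$ be the flow that has the increments of $X$ outside $A$, and those of an independent copy inside $A$. Given $A$, it has the same law as $X$. For a square integrable functional $\Phi$ of $X$, let $\Phi^A$ be the same functional of $X^A$. We call $\Phi$ \emph{stable} if
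\[
\lim_{\eta\to0}\,\sup_n\,\E\big|\Phi-\Phi^{A(n,\eta)}\big|^2=0 .
\]

\begin{theorem}[Tsirelson's criterion]\label{thm:criterion}
A Brownian flow is linearizable if and only if all its square integrable functionals are stable.
\end{theorem}

The criterion is usually stated in terms of the spectral measure $\mu_\Phi$. This is the measure on compact sets $S\subset\R$ such that $\mu_\Phi(S\subset J)=\|\E[\Phi\,|\,\cF_J]\|_2^2$ for finite unions $J$ of closed intervals. A noise is generated by Brownian motions and Poisson processes if and only if every $\mu_\Phi$ is carried by finite sets; see \cite[Section 2]{T98}, \cite{T04} or \cite[Section 1]{WW}. Poisson processes are excluded here by continuity \cite[Lemmas 1.13 and 1.14]{T98}. Since $\mu_\Phi$-almost no $S$ contains a dyadic number, the supremum above equals $2\int\big(1-(1-\eta)^{\#S}\big)\mu_\Phi(dS)$. So $\Phi$ is stable exactly when $\mu_\Phi$ is carried by finite sets. In particular, stability is invariant under time shifts.

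It suffices to test one trajectory.

\begin{lemma}\label{lem:onepoint}
Let $\xi$ be independent of the flows and of $A$, with a law $\lambda$ equivalent to Lebesgue measure on $[0,1]$. Assume that for each $t\le1$ the difference $X^A_t(\xi)-X_t(\xi)$ tends to $0$ in probability as $\eta\to0$, uniformly in $n$. Then $X$ is linearizable.
\end{lemma}

\begin{proof}
Stable functionals form a closed subspace of $L^2$, and the bounded ones form an algebra. This algebra contains $\int f(x,X_t(x))\lambda(dx)$, for $f$ bounded and Lipschitz and $t\le1$, together with its time shifts. These variables generate the $\sigma$-field of the flow, so the algebra is dense in $L^2$.
\end{proof}

\section{The linearization problem}\label{sec:main}

Our question is the following. \emph{How regular must the maps of a Brownian flow be for the flow to be linearizable?} The first answer assumes nothing on the motion of a single point.

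\begin{theorem}[Linearization]\label{thm:holder}
Let $X$ be a Brownian flow. If, almost surely, all the maps $X_t$ and $X_t^{-1}$ are H\"older continuous, then $X$ is linearizable.

More generally, let $\omega$ be a continuous, concave, non-decreasing function on $[0,\infty)$, with $\omega(0)=0$ and
\begin{equation}\label{eq:dini}
\int_0^1\omega\big(\omega(r)\big)\,\frac{dr}{r}<\infty .
\end{equation}
If there is almost surely a finite $R$ such that
\begin{equation}\label{eq:modulus}
\big|X_t^{\pm1}(x)-X_t^{\pm1}(y)\big|\le R\,\omega(|x-y|)\qquad\text{for } |x-y|\le1
\end{equation}
holds for all $t\le1$, then $X$ is linearizable.
\end{theorem}

The H\"older exponents and constants may depend on time and on the sample. Much less regularity is needed when points move in a non-degenerate way.

\begin{defn}
A Brownian flow is \textbf{elliptic} if there is a constant $K\ge1$ such that every trajectory $X_t(x)$ is a martingale with $K^{-1}dt\le d\br{X(x)}_t\le K\,dt$. It has \textbf{logarithmic exponent} $\alpha$ on a given event if, on that event, there is a finite $R$ such that
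\begin{equation}\label{eq:log}
\big|X_t(x)-X_t(y)\big|\le R\,\big|\log|x-y|\big|^{-\alpha}\qquad\text{for } 0<|x-y|\le\tfrac12
\end{equation}
holds for all $t\le1$.
\end{defn}

\begin{theorem}[Critical exponent]\label{thm:critical}\leavevmode
\begin{enumerate}
\item An elliptic Brownian flow that has logarithmic exponent $\alpha>\frac12$ with positive probability is linearizable.
\item For every $0<\alpha<\frac12$, there is an elliptic Brownian flow that has logarithmic exponent $\alpha$ almost surely and is not linearizable.
\end{enumerate}
\end{theorem}

Part (2) shows that Theorem \ref{thm:holder} fails without a regularity assumption, in line with Conjecture 1.11 of \cite{T98}. We do not settle the case $\alpha=\frac12$, nor do we claim that \eqref{eq:dini} is optimal for general flows. The proofs use the order structure of the line and do not apply in higher dimensions.

\medskip

\textsc{Examples.}
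\begin{enumerate}
\item H\"older regularity is the natural one for Malliavin's canonical diffusion on the circle \cite{Malliavin,AR}, which is built from a white noise. By Theorem \ref{thm:holder}, any flow of bi-H\"older maps is a function of a white noise, even if it was obtained only as a limit in law.
\item Quasisymmetric homeomorphisms and their inverses are H\"older continuous, so the theorem covers all Brownian flows of such maps. It also covers bi-H\"older flows of a compact interval, which are flows of the circle with a fixed point.
\end{enumerate}

\medskip

The idea of the proofs can be seen on the flow of $dx_t=\sigma(x_t)\,dW_t$, with $\sigma$ smooth. Follow $N$ points, which cut the circle into arcs $[y_i,y_{i+1}]$ of lengths $z_i$. The entropy $-\sum z_i\log z_i$ stays between $0$ and $\log N$, and its drift is
\[
-\frac12\sum_i\frac{|\sigma(y_{i+1})-\sigma(y_i)|^2}{y_{i+1}-y_i}.
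\]
The sum is the Dirichlet energy of the piecewise affine interpolation of $\sigma$. Its time average is thus at most of order $\log N$, however fast $\sigma$ oscillates. If the flow is H\"older, the mesh of the interpolation is a negative power of $N$. The regularity of the flow then gives much better regularity for $\sigma$, enough for a Yamada--Watanabe argument \cite{YW}. We shall run this argument without knowing that $\sigma$ or $W$ exists.

\section{Proofs of the linearization theorems}\label{sec:proofs}

The entropy estimate below is a version, for finite partitions, of the entropy of Furstenberg \cite{Furstenberg}. The change of coordinate in Section \ref{sec:proofI} is in the spirit of \cite{Zvonkin,DKNP}. The use of local time to prove uniqueness comes from \cite{LeGall}, and that of two-point bounds of the form $g(y)+g(y')$ from \cite{CJ}.

\subsection{The energy of a partition}

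Call a Brownian flow \emph{normalized} if there is a continuous periodic function $b$ such that $y\mapsto y-b(y)$ is non-decreasing and
\[
X_t(y)-\int_0^t b\big(X_s(y)\big)\,ds
\]
is a martingale for every $y$. Elliptic flows are normalized, with $b=0$.

Fix a normalized flow. For a compact interval $J$ with $0<|J|\le1$, and $0<\tau\le1$, set
\[
Z^J_t=|X_t(J)|,\qquad \cE^J_t=\int_0^t\frac{d\br{Z^J}_s}{Z^J_s},\qquad k_\tau(J)=\frac1\tau\,\E\,\cE^J_\tau .
\]
We set $k_\tau(J)=0$ if $J$ is a point. A \emph{partition} is a periodic set $G\subset\R$ with a finite number $\#G\ge2$ of points per period. Its \emph{arcs} are the closed intervals between consecutive points. We write $\cE^G$ and $k_\tau(G)$ for the sums of $\cE^I$ and $k_\tau(I)$ over the arcs $I$ of one period.

\begin{lemma}\label{lem:energy}\leavevmode
\begin{enumerate}
\item If $J$ is a finite union of non-overlapping intervals $J_i$, then $d\cE^J\le\sum_i d\cE^{J_i}$.
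\item If intervals $J_l$ increase to a dense subset of $J$, then $k_\tau(J)\le\liminf_l k_\tau(J_l)$.
\item For every partition $G$,
\[
\E\int_0^1k_\tau(X_sG)\,ds=\frac1\tau\,\E\int_0^1\big(\cE^G_{s+\tau}-\cE^G_s\big)\,ds\le6\log\#G .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Point (1) follows from the Kunita--Watanabe and Cauchy--Schwarz inequalities.

In (2), $Z^{J_l}$ increases to $Z^J$ uniformly on $[0,\tau]$. The drifts converge since $b$ is continuous, so the martingale parts converge in $L^2$. The brackets therefore converge in total variation, in probability, and Fatou's lemma applies.

The equality in (3) is the Markov property. For the inequality, let $H_t=-\sum_IZ^I_t\log Z^I_t$, which lies in $[0,\log\#G]$. As $\sum_IZ^I_t=1$, It\^o's formula reads
\[
-dH_t=\sum_I\log Z^I_t\,dZ^I_t+\tfrac12\,d\cE^G_t .
\]
The drift of $Z^I$ is at most $Z^I$, and $\log Z^I\le0$. So the drift of the sum is at least $-H_t\ge-\log\#G$. After localization we get $\frac12\E\,\cE^G_2\le3\log\#G$. The middle term in (3) is at most $\E\,\cE^G_2$.
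\end{proof}

These quantities control resampling as follows. Let $Y$ and $Y'$ be the trajectories of $X$ and $X^A$ from a common independent starting point, and set $Z=Y'-Y$. The set $A$ is regarded as known at time $0$. If $[s,s+\tau]$ does not meet $A$, then $Y$ and $Y'$ are carried by the same flow during that interval, and that flow is independent of the past. Write
\[
d_\tau(y,y')^2=\frac1\tau\,\E\br{X(y')-X(y)}_\tau ;
\]
this defines a continuous pseudo-metric on $\T$.

Let $\chi$ be a progressive process with values in $\{0,1\}$, such that $\chi_t=1$ implies $|Z_t|\le1$, and $\chi_s=1$ for all $s<t$ close enough to $t$. Apply the Markov property at each time $s$ as above, integrate in $s$, and let $\tau\to0$. Fatou's lemma gives
\begin{align}
\E\int_{[0,1]\setminus A}\chi_t\,\one_{Z_t\ne0}\,\frac{d\br{Z}_t}{|Z_t|}&\le\liminf_{\tau\to0}\,\E\int_0^1\chi_s\,k_\tau\big([Y_s,Y'_s]\big)\,ds,\label{eq:transfer1}\\
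\E\int_{[0,1]\setminus A}\chi_t\,d\br{Z}_t&\le\liminf_{\tau\to0}\,\E\int_0^1\chi_s\,d_\tau(Y_s,Y'_s)^2\,ds,\label{eq:transfer2}
\end{align}
where $[y,y']$ is the interval with endpoints $y$ and $y'$, in either order.

\subsection{Proof of Theorem \ref{thm:holder}}\label{sec:proofI}

We first assume \eqref{eq:dini} and \eqref{eq:modulus}.

\medskip

\noindent\textbf{Normalization.} Set
\[
h(x)=\int_0^\infty e^{-t}\,\E X_t(x)\,dt .
\]
Since $\E\|X_t-\mathrm{id}\|_\infty\le C(1+t)$, this defines an element of $\cH$. By the resolvent identity, $h(X_t(x))-\int_0^t(h-\mathrm{id})(X_s(x))\,ds$ is a martingale. The flow $h\circ X\circ h^{-1}$ is therefore normalized, with $b(y)=y-h^{-1}(y)$. In this subsection $k_\tau$ refers to that flow. With $\xi$ uniform on $[0,1]$, we take
\[
Y_t=h\big(X_t(\xi)\big),\qquad Y'_t=h\big(X^A_t(\xi)\big).
\]

Fix a number $R\ge1$. Let $\zeta$ be the infimum of the times at which \eqref{eq:modulus} fails, capped at $1$, and let $\zeta'$ be the same time for $X^A$. Then $\PP(\zeta<1)\to0$ as $R\to\infty$, and we may assume $\E\zeta>0$. Define a measure on $\T$ by
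\[
m(\cdot)=\E\int_0^\zeta\one_{Y_t\in\,\cdot}\,dt=\E\int_0^{\zeta'}\one_{Y'_t\in\,\cdot}\,dt .
\]
The bound on the inverse maps gives $m(h(J))\le R\,\omega(|J|)$ for every arc $J$. In particular $m$ has no atoms.

\medskip

\noindent\textbf{A two-point bound.} For $j\ge0$, let $G_j=2^{-2^j}\Z$ and $P^s_j=h(X_sG_j)$. These partitions are nested. If $s<\zeta$, then by concavity of $\omega$ every arc of $P^s_j$ has $m$-measure at most
\[
\mu_j=R^2\,\omega\big(\omega(2^{-2^j})\big).
\]
Condition \eqref{eq:dini} gives $\sum_j2^j\mu_j<\infty$. By Lemma \ref{lem:energy}(3),
\[
\E\int_0^\zeta\Big(k_\tau(P^s_0)+\sum_j\mu_j\,k_\tau(P^s_{j+1})\Big)ds\le6\Big(1+\sum_j2^{j+1}\mu_j\Big).
\]
For each $\tau$, we can thus pick one sample and one time $s<\zeta$ at which the integrand is at most a constant $C_R$ independent of $\tau$. Denote by $P_j$ the resulting deterministic partitions.

For $y\notin\bigcup_jP_j$, let $I_j(y)$ be the arc of $P_j$ containing $y$, and set
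\[
g_\tau(y)=k_\tau(P_0)+\sum_j\ \sum_{\substack{J\text{ arc of }P_{j+1}\\ J\subset I_j(y)}}k_\tau(J).
\]
This function is defined $m$-almost everywhere, and $\int g_\tau\,dm\le C_R$. We claim that
\begin{equation}\label{eq:twopoint}
k_\tau([y,y'])\le g_\tau(y)+g_\tau(y')\qquad\text{for }|y-y'|\le1 .
\end{equation}
Let $J_l$ be the union of the arcs of $P_l$ contained in $[y,y']$. It is tiled by the maximal arcs of $P_0,\dots,P_l$ contained in $[y,y']$. Each of these is either an arc of $P_0$, or an arc of some $P_{j+1}$ whose parent in $P_j$ contains $y$ or $y'$. By Lemma \ref{lem:energy}(1), $k_\tau(J_l)\le g_\tau(y)+g_\tau(y')$. As $\bigcup_jP_j$ is dense, Lemma \ref{lem:energy}(2) gives \eqref{eq:twopoint}.

\medskip

\noindent\textbf{Stability.} Let $\theta=\zeta\wedge\zeta'\wedge\inf\{t:|Z_t|=1\}$. By \eqref{eq:transfer1}, with $\chi_t=\one_{t<\theta}$, and \eqref{eq:twopoint},
\[
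\E\int_{[0,\theta]\setminus A}\one_{Z_t\ne0}\,\frac{d\br{Z}_t}{|Z_t|}\le2C_R .
\]
Given $A$, both $Y$ and $Y'$ have the law of $Y$. Hence $\E\int_{[0,1]\cap A}d\br{Z}\le4\eta\,\E\br{Y}_1$, and $\E\br{Y}_1$ is finite.

For $\kappa>0$, take an even convex $C^2$ function $\phi$ such that $\phi(0)=0$, $|\phi'|\le1$, $\phi(z)\ge|z|-\kappa$ and $\phi''(z)\le\kappa/|z|$. The one-sided bound on $b$ gives $\phi'(Z)\,(b(Y')-b(Y))\le|Z|$. It\^o's formula now yields
\[
\E|Z_{t\wedge\theta}|\le\kappa+\int_0^t\E|Z_{s\wedge\theta}|\,ds+\kappa\,C_R+2\eta\,\|\phi''\|_\infty\,\E\br{Y}_1 .
\]
Apply Gr\"onwall's lemma, and let $\eta\to0$ and then $\kappa\to0$. We obtain $\lim_{\eta\to0}\sup_n\E|Z_{t\wedge\theta}|=0$. Moreover
\[
\E\big[|Z_t|\wedge1\big]\le\E|Z_{t\wedge\theta}|+2\,\PP(\zeta<1),
\]
and $R$ is arbitrarily large. So $Z_t\to0$ in probability, uniformly in $n$. Since $h^{-1}$ is uniformly continuous, Lemma \ref{lem:onepoint} shows that $X$ is linearizable.

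\medskip

\noindent\textbf{H\"older flows.} For an integer $q\ge1$, let $\cK_q$ be the set of $g\in\cH$ such that $|g^{\pm1}(x)-g^{\pm1}(y)|\le q|x-y|^{1/q}$ whenever $|x-y|\le1$. These sets are closed, symmetric and increasing in $q$, and $\cK_q\circ\cK_q\subset\cK_{q^2}$. Assume that almost surely every $X_t$ lies in $\bigcup_q\cK_q$.

By Baire's theorem, there are $q$ and rationals $u<v$ such that, with positive probability, $X_t\in\cK_q$ for all $t\in[u,v]$. On that event $X_{u,t}\in\cK_{q^2}$ for these $t$. So the exit time of $X_t$ from $\cK_{q^2}$ is positive with positive probability, and hence almost surely by the zero-one law. If we restart at each exit time, finitely many rounds cover $[0,1]$. Thus $\{X_t:t\le1\}$ lies in a single random $\cK_{q'}$.

It follows that \eqref{eq:modulus} holds for a concave $\omega$ equal to $\exp(-|\log r|^{1/2})$ near $0$. Then $\omega(\omega(r))=\exp(-|\log r|^{1/4})$ near $0$, so \eqref{eq:dini} holds too. \qed

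\subsection{Proof of Theorem \ref{thm:critical}(1)}

A logarithmic modulus is too weak for \eqref{eq:twopoint}. We use it only to compare a trajectory with that of a neighbouring grid point. The missing information will come from the injectivity of the inverse maps.

We may assume $\alpha\le1$, so that $\gamma=2-1/\alpha$ lies in $(0,1]$. Let $\zeta$ be the infimum of the times at which \eqref{eq:log} fails, capped at $1$, where $R\ge1$ is fixed so that
\[
p:=\tfrac13\,\PP(\zeta=1)>0 .
\]
Constants $C$ depend only on $K,R,\alpha$ and $p$. By Lemma \ref{lem:backward} in the Appendix, the one-point motion has an invariant probability $m$ on $\T$ whose density lies in $[K^{-2},K^2]$. We start $Y$ and $Y'$ from a point of $[0,1]$ with law $m$.

\medskip

\noindent\textbf{Comparison with grid points.} Let $G_i=2^{-n_i}\Z$, with $n_i=\lceil2(R2^i)^{1/\alpha}\rceil$. These partitions are nested, and the arcs of $X_tG_i$ have length at most $2^{-i}$ for $t<\zeta$. Let $\pi^s_i(y)$ be the largest point of $X_sG_i$ that does not exceed $y$. We claim that
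\begin{equation}\label{eq:grid}
\E\int_0^\zeta\!\int_0^1d_\tau\big(y,\pi^s_i(y)\big)^2\,dy\,ds\le C\,2^{-\gamma i}+4K\tau .
\end{equation}

For $s<\zeta$, let $\tau D_s(y,y')^2$ be the bracket of $X_{s,\cdot}(y')-X_{s,\cdot}(y)$ over $[s,(s+\tau)\wedge\zeta]$. Then $D_s$ satisfies the triangle inequality. Write $\|\cdot\|$ for the norm of $L^2(\one_{s<\zeta}\,ds\,dy\,d\PP)$, with $y\in[0,1]$.

The interval $[\pi^s_l(y),\pi^s_{l+1}(y)]$ is a union of arcs of $X_sG_{l+1}$, and it lies in the arc $I$ of $X_sG_l$ that contains $y$. Its image has length at most $2^{-l}$ until time $\zeta$. By Lemma \ref{lem:energy}(1), the bracket of this length is at most $2^{-l}$ times the increase of the energies of the arcs of $X_sG_{l+1}$ inside $I$. Integrate in $y$, use $|I|\le2^{-l}$, and apply Lemma \ref{lem:energy}(3):
\[
\big\|D_s\big(\pi^s_l(y),\pi^s_{l+1}(y)\big)\big\|^2\le4^{-l}\cdot6\log\#G_{l+1}\le C\,2^{-\gamma l}.
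\]
For fixed $\tau$, we also have $\|D_s(y,\pi^s_l(y))\|\le\|d_\tau(y,\pi^s_l(y))\|\to0$ as $l\to\infty$. Summing over $l\ge i$ gives $\|D_s(y,\pi^s_i(y))\|^2\le C2^{-\gamma i}$. Removing the stopping at $\zeta$ increases $D_s^2$ by at most $4K\one_{\zeta-\tau<s<\zeta}$. Conditioning at time $s$ then gives \eqref{eq:grid}.

We shall also use the bound
\begin{equation}\label{eq:dk}
d_\tau(u,v)^2\le2\rho\,k_\tau([u,v])+16K^2\tau\rho^{-2}\qquad\text{for }|u-v|\le\rho\le1 .
\end{equation}
It holds because, by Doob's inequality, the length of the image of $[u,v]$ exceeds $2\rho$ before time $\tau$ with probability at most $4K\tau\rho^{-2}$.

\medskip

\noindent\textbf{Good scales.} Set $r_j=2^{-j}$ and $w_j=2^{-j^2}$. Say that $j$ is \emph{good at} $y_0$ if
\[
\PP\big(|X_t^{-1}[z,z+w_j]|\le w_j^3\big)\le p\qquad\text{whenever }|z-y_0|\le2r_j\text{ and }t\le r_j^2 .
\]
We claim that every point has infinitely many good indices.

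Suppose instead that the inequality fails at some pair $(z_j,t_j)$ for every $j\ge j_0$; we may take $j_0$ as large as we wish. Run the backward flow $\widehat X$ of Lemma \ref{lem:backward} on an interval of length $w_{j_0-1}^3$, and denote its left endpoint by $a_t$. We go through stages $j=j_0,j_0+1,\dots$. A \emph{trial} of stage $j$ starts as soon as $a_t\in z_j+\Z$, and lasts $t_j$. It succeeds if the flow during the trial maps $[z_j,z_j+w_j]$ onto an interval of length at most $w_j^3$. We repeat trials until one succeeds, and then move to the next stage.

By the strong Markov property, stage $j$ has on average at most $1/p$ trials. By Lemma \ref{lem:backward}, a trial moves $a_t$ by at most $Cr_j$ on average, and the mean time needed to reach a point of $\T$ at distance $d$ is at most $Cd$. Since $|z_j-z_{j+1}|\le3r_j$, a trial and the wait that follows it take on average at most $Cr_j$. The total duration of all stages is therefore almost surely finite.

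The $m$-measure of the moving interval is a martingale. If its length is at most $w_{j-1}^3$ at the start of stage $j$, then it stays below $w_j$ except with probability $K^4w_{j-1}^3/w_j$. In that case it is at most $w_j^3$ at the end of the stage. The exceptional probabilities sum to less than $1$ if $j_0$ is large. So, with positive probability, the length tends to $0$ along a bounded sequence of times. This is impossible for a continuous path in $\cH$, and the claim follows.

\medskip

\noindent\textbf{A two-point bound at a good scale.} Let $j$ be large and good at $y_0$. Write
\[
r=r_j,\qquad w=w_j,\qquad i=j^2,\qquad \delta=w^{\gamma/2},\qquad Q=w^3\Z .
\]
Then $w\le\delta\le r/2$ and $Q\subset G_i$. Take $y,y'$ within $2r$ of $y_0$, with $|y-y'|\le\delta$, and take $s\le r^2$. Since $j$ is good, the following event has probability at least $3p-2p=p$: we have $s<\zeta$, and the intervals $[y,y+w]$ and $[y',y'+w]$ contain points $q$ and $q'$ of $X_sQ$. On this event, apply the triangle inequality for $d_\tau$ along the chain
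\[
y,\quad\pi^s_i(y),\quad q,\quad q',\quad\pi^s_i(y'),\quad y',
\]
and bound the three middle steps by \eqref{eq:dk} and Lemma \ref{lem:energy}(1).

Denote by $k_\tau(P;J)$ the sum of $k_\tau(I)$ over the arcs $I$ of $P$ contained in $J$. Averaging over the sample and over $s\le r^2$, we find
\[
d_\tau(y,y')^2\le g_\tau(y)+g_\tau(y')+C\tau w^{-2},
\]
where now
\[
g_\tau(y)=\frac{C}{r^2}\,\E\int_0^\zeta\Big(d_\tau\big(y,\pi^s_i(y)\big)^2+w\,k_\tau\big(X_sG_i;[y-w,y+w]\big)+\delta\,k_\tau\big(X_sQ;[y-2\delta,y+2\delta]\big)\Big)ds .
\]
A given arc lies in $[y-\rho,y+\rho]$ for a set of $y$ of measure at most $2\rho$. So \eqref{eq:grid} and Lemma \ref{lem:energy}(3) give
\[
\limsup_{\tau\to0}\int_0^1g_\tau(y)\,dy\le\frac{C}{r^2}\big(w^\gamma+w^2\log\#G_i+\delta^2\log\#Q\big)\le C\,j^2r^{-2}\delta^2 .
\]
Let $B$ be the open arc of $\T$ with centre $y_0$ and radius $3r/2$. The laws of $Y_s$ and $Y'_s$ on $\T$ have densities at most $K^2$. Using \eqref{eq:transfer2} outside $A$ and ellipticity inside $A$, we get
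\begin{equation}\label{eq:Lambda}
\Lambda:=\E\int_0^1\one_{Y_t\in B,\,|Z_t|<\delta}\;d\br{Z}_t\le C\,j^2r^{-2}\delta^2+4K\eta .
\end{equation}

\medskip

\noindent\textbf{Stability.} Let $\ell$ be the local time at $0$ of the martingale $Z$, so that $\E|Z_t|=\E\,\ell_t$. Take a smooth $\psi:\T\to[0,1]$, supported in $B$ and equal to $1$ within distance $r$ of $y_0$, with $|\psi'|\le C/r$ and $|\psi''|\le C/r^2$. For $f(z)=(\delta-|z|)_+^2/(2\delta)$, the It\^o--Tanaka formula reads
\[
df(Z)=f'(Z)\,dZ+\frac1{2\delta}\one_{|Z|<\delta}\,d\br{Z}-d\ell .
\]
Expand the product $\psi(Y)f(Z)$, and bound the cross term by the Kunita--Watanabe inequality. Since $0\le f\le\delta/2$ and $|f'(z)|\le\one_{|z|<\delta}$, we obtain
\[
\E\int_0^1\psi(Y_t)\,d\ell_t\le\frac\delta2+\frac{\Lambda}{2\delta}+\frac{C\delta}{r^2}+\frac{C}{r}\sqrt\Lambda .
\]
By \eqref{eq:Lambda}, and because $\delta=2^{-\gamma j^2/2}$,
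\[
\limsup_{\eta\to0}\,\sup_n\,\E\int_0^1\psi(Y_t)\,d\ell_t\le C\,j^2r_j^{-2}\delta\le r_j^2
\]
as soon as $j$ is larger than a constant.

Fix a large $j_0$. The open arcs $(y_0-r_j,y_0+r_j)$, with $j\ge j_0$ good at $y_0$, cover $\T$. A minimal finite subcover has multiplicity at most two, so its radii sum to at most $1$. Adding the corresponding bounds gives $\limsup_{\eta\to0}\sup_n\E\,\ell_1\le2^{-j_0}$. Since $j_0$ is arbitrary, Lemma \ref{lem:onepoint} applies. \qed

\section{A non-linearizable example}\label{sec:example}

We now prove Theorem \ref{thm:critical}(2). The flow is a diffusion in a potential with infinitely many well separated scales, as in \cite{Owhadi}. Each scale amplifies the effect of resampling. Hierarchical amplification goes back to \cite{TV}, and oscillating coefficients that destroy strong solvability to \cite{Barlow}.

For $s>0$ and $b$ smooth and periodic, let $X[s,b]$ be the Brownian flow of
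\[
dx_t=\sqrt s\,dB_t+s\,b(x_t)\,dt .
\]
It is a continuous function of the path $B$. For such a flow $X$, let $\Delta(X,\eta)$ be the mean square difference between the values of $X_1(0)$ obtained from two Brownian motions with correlation $1-\eta$. By the chaos expansion, it is non-decreasing in $\eta\in[0,1]$. Fix $0<\alpha<\frac12$, and set, for any Brownian flow,
\[
\omega_X(r)=\sup_{t\le1,\;x\in\R}\big(X_t(x+r)-X_t(x)\big),\qquad [X]_\alpha=\sum_{l\ge0}2^{\alpha l}\,\omega_X\big(2^{-2^l}\big).
\]
The flow has logarithmic exponent $\alpha$ on the event $\{[X]_\alpha<\infty\}$.

Lemma \ref{lem:homog} in the Appendix associates with $X=X[s,b]$ and $0<a\le\frac12$ the flows
\[
X^N=X\big[s',\,b+\pi aN\sin(2\pi N\,\cdot)\big],\qquad s\le s'\le e^{2a}s .
\]
As $N\to\infty$ they converge in law to $X$, we have $\E[X^N]_\alpha\to\E[X]_\alpha$, and
\[
\liminf_N\Delta(X^N,\eta)\ge\Delta\big(X,c_0(a\eta)^{2/3}\big)
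\]
for a universal constant $c_0\in(0,1]$.

Set $a_k=2^{-k}$ and $\eta_k=\kappa4^{-k}$, with $\kappa=(c_0/4)^3$. Then $c_0(a_k\eta_k)^{2/3}=\eta_{k-1}$. Start from $X^{(0)}=X[1,0]$, for which $\Delta(X^{(0)},\eta_0)=2\kappa$. Define $X^{(k)}=X[s_k,b_k]$ by applying the lemma to $X^{(k-1)}$, with $a=a_k$ and with $N=N_k$ so large that
\[
\Delta(X^{(k)},\eta_k)>\kappa,\qquad \E[X^{(k)}]_\alpha\le\E[X^{(k-1)}]_\alpha+2^{-k}.
\]

We impose one more condition on $N_k$. As $n\to\infty$, the pair $(B,B^{A(n,\eta)})$ converges in law to a pair of Brownian motions with correlation $1-\eta$. So there is an $n_k$ such that $X=X^{(k)}$ satisfies
\begin{equation}\label{eq:sensitive}
\E\big|X_1(0)-X_1^{A(n_k,\eta_k)}(0)\big|^2>\kappa .
\end{equation}
The left side is a lower semicontinuous function of the law of the flow. Fix a complete metric for weak convergence of laws on $C([0,\infty),\cH)$. Choose a closed ball $\mathcal B_k$ of positive radius at most $2^{-k}$, centred at the law of $X^{(k)}$, on which \eqref{eq:sensitive} holds. By taking $N_k$ large and then the radius small, we arrange that $\mathcal B_k\subset\mathcal B_{k-1}$.

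The flows $X^{(k)}$ then converge in law to a continuous $\cH$-valued process $X$. It has stationary independent increments, so it defines a Brownian flow. By Fatou's lemma, $\E[X]_\alpha<\infty$. Inequality \eqref{eq:sensitive} holds for every $k$, and $\eta_k\to0$. So $X_1(0)$ is not stable, and $X$ is not linearizable.

It remains to pass to the natural scale. We have $b_k=-\frac12U_k'$, where $U_k(x)=\sum_{1\le l\le k}a_l\cos(2\pi N_lx)$. Set
\[
S_k(x)=\int_0^xe^{U_k}\Big/\int_0^1e^{U_k}.
\]
Since $|U_k|\le1$ and $1\le s_k\le e^2$, each $M_t=S_k(X^{(k)}_t(x))$ is a martingale whose bracket grows at a rate between $K^{-1}$ and $K$, with $K=e^6$. Equivalently, $M_t^2-t/K$ is a submartingale and $M_t^2-Kt$ is a supermartingale. These properties pass to the limit, because fourth moments are uniformly bounded and $S_k$ converges uniformly to a bi-Lipschitz map $S\in\cH$. The flow $S\circ X\circ S^{-1}$ is therefore elliptic. It has the same $\sigma$-fields as $X$, and it has logarithmic exponent $\alpha$ almost surely. \qed

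\section{Application}\label{sec:application}

Let $\sigma$ be a periodic measurable function, bounded above and below by positive constants. The equation
\begin{equation}\label{eq:sigma}
dx_t=\sigma(x_t)\,dB_t
\end{equation}
has a solution that is unique in law, but continuity of $\sigma$ is not enough for such an equation to have a strong solution \cite{Barlow}. One normally proves pathwise uniqueness first and builds the flow afterwards. Theorem \ref{thm:critical} allows the opposite order.

\begin{corollary}
Let $X$ be a Brownian flow and $B$ a Brownian motion, with jointly independent increments, such that each $t\mapsto X_{s,t}(x)$ solves \eqref{eq:sigma}. If $X$ has logarithmic exponent $\alpha>\frac12$ with positive probability, then \eqref{eq:sigma} has a strong solution from every starting point, and pathwise uniqueness holds.
\end{corollary}

\begin{proof}
The flow is elliptic, hence linearizable, so its functionals have Wiener chaos expansions. The increment $B_t-B_s=\int_s^t\sigma(X_{s,u}(x))^{-1}dX_{s,u}(x)$ is $\cF_{s,t}$-measurable for all $s\le t$. Hence $B$ lies in the first chaos.

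Let $\mathcal V$ be the space of square integrable functionals of the trajectory $X_t(x)$. Uniqueness in law implies the predictable representation property \cite[Chapter V]{RY}. So each element of $\mathcal V$ is a constant plus $\int H_t\,dB_t$, with $H$ adapted and $H_t\in\mathcal V$ for almost every $t$. Its component in the $n$th chaos is the integral against $B$ of the components of $H_t$ in the $(n-1)$th chaos. By induction, all components are functionals of $B$. Thus $X_t(x)$ is a strong solution. Strong existence and uniqueness in law imply pathwise uniqueness \cite{Cherny}.
\end{proof}

\section{Appendix}

This appendix proves the two lemmas used above. Both rely on the following observation.

\begin{lemma}\label{lem:flat}
Let $M$ be a continuous square integrable martingale such that $M_0$ and $M_1$ have the same law modulo $1$. Then the measure $f\mapsto\E\int_0^1f(M_t)\,d\br{M}_t$ on $\T$ is a multiple of Lebesgue measure.
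\end{lemma}

\begin{proof}
By It\^o's formula, it vanishes on $f''$ for every smooth periodic $f$.
\end{proof}

\begin{lemma}[The backward flow]\label{lem:backward}
Let $X$ be elliptic. Its one-point motion has an invariant probability $m$ on $\T$ with density in $[K^{-2},K^2]$. The Brownian flow $\widehat X_{s,t}=X_{-t,-s}^{-1}$ has the following properties, with $C$ depending only on $K$.
\begin{enumerate}
\item For every bounded interval $J$, the process $m(\widehat X_tJ)$ is a martingale.
\item $\E|\widehat X_t(y)-y|\le C\sqrt t$.
\item The mean hitting time of $z+\Z$ by $\widehat X_t(y)$ is at most $C\operatorname{dist}(y,z+\Z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The one-point motion is Feller on $\T$, so it has an invariant probability $m$. For the trajectory started from $m$, the measure of Lemma \ref{lem:flat} lies between $K^{-1}m$ and $Km$. This gives the bounds on the density. Extend $m$ periodically, and let $F(y)=\int_0^ydm$. This is a bi-Lipschitz element of $\cH$.

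Since $\widehat X_t$ has the law of $X_t^{-1}$, the exponential martingale inequality gives
\[
\PP\big(|\widehat X_t(y)-y|\ge r\big)\le\PP\big(X_t(y+r)\le y\big)+\PP\big(X_t(y-r)\ge y\big)\le2e^{-r^2/(2Kt)},
\]
and (2) follows.

Invariance of $m$ means that $\E\,m(\widehat X_tJ)=m(J)$. So $\E F(\widehat X_t(y))-F(y)$ does not depend on $y$, and it is therefore additive in $t$. It is $O(\sqrt t)$ by (2), hence zero. Thus $M_t=F(\widehat X_t(y))$ is a martingale, which gives (1).

The variable $X_t(x)-x$ is centred, with variance at least $t/K$ and fourth moment at most $Ct^2$. By the H\"older and Paley--Zygmund inequalities, it is at most $-c\sqrt t$ with probability at least $c$, for some $c=c(K)>0$. Taking $x=y+c\sqrt t$ gives $\PP(\widehat X_t(y)\ge y+c\sqrt t)\ge c$. So $\E\br{M}_t\ge c't$ for all $y$ and $t$. By the Markov property, $\br{M}_t-c't$ is a continuous submartingale of finite variation, so it is non-decreasing. Optional stopping at the exit from the interval between two consecutive points of $F(z)+\Z$ gives (3).
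\end{proof}

The convergence in the last lemma is an instance of periodic homogenization \cite{BLP}. We need it for whole flows, together with two quantitative estimates. For $0<a\le\frac12$, set
\[
v(\theta)=\frac{e^{a\cos2\pi\theta}}{\int_0^1e^{a\cos2\pi u}\,du},\qquad V(\theta)=\int_0^\theta v,\qquad\beta(\theta)=\pi a\sin2\pi\theta,\qquad D=\Big(\int_0^1\frac1v\Big)^{-1}.
\]
Then $\frac12v'+\beta v=0$, $e^{-1}\le v\le e$ and $e^{-2a}\le D\le1$. The diffusion $d\theta=dB+\beta(\theta)\,dt$ on $\T$ has invariant density $D/v$, under which both $v$ and $v^2$ have mean $D$.

\begin{lemma}[Adding one scale]\label{lem:homog}
Let $X=X[s,b]$, $s'=s/D$ and $X^N=X[s',b+N\beta(N\,\cdot)]$, with $N$ a positive integer. As $N\to\infty$:
\begin{enumerate}
\item $X^N$ converges in law to $X$ in $C([0,\infty),\cH)$;
\item $\liminf\Delta(X^N,\eta)\ge\Delta(X,c_0(a\eta)^{2/3})$ for $0<\eta\le1$, with $c_0\in(0,1]$ universal;
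\item $\E[X^N]_\alpha\to\E[X]_\alpha<\infty$ for $0<\alpha<\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Averaging.} If $x$ is a trajectory of $X^N$, then $y=V(Nx)/N$ is within $1/N$ of $x$, and
\begin{equation}\label{eq:y}
dy=v(Nx)\big(\sqrt{s'}\,dB+s'b(x)\,dt\big).
\]
So the trajectories are tight. Consider two of them, $x_1$ and $x_2$, driven by Brownian motions with correlation $1-\eta$, where $0\le\eta\le1$. Let $\theta_i=Nx_i$ and $v_i=v(\theta_i)$, and set
\[
\cL_\eta=\tfrac12\partial_1^2+\tfrac12\partial_2^2+(1-\eta)\partial_1\partial_2+\beta(\theta_1)\partial_1+\beta(\theta_2)\partial_2 .
\]
For smooth $f$ on $\T^2$, It\^o's formula shows that $\int_0^t\cL_\eta f(\theta_1,\theta_2)\,du$ is $O(1/N)$ in $L^2$. Limit points of the normalized occupation measures of $(\theta_1,\theta_2)$ are therefore invariant probabilities of $\cL_\eta$. In particular, the time averages of $v_i$ and $v_i^2$ tend to $D$ in probability.

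Suppose $\eta=0$. Along a stationary $\cL_0$-diffusion, $V(\theta_1)-V(\theta_2)$ is a martingale. It is bounded, by monotonicity and periodicity of the flow. So $v_1=v_2$ almost everywhere for every invariant probability, and the time average of $v_1v_2$ also tends to $D$. By \eqref{eq:y} and L\'evy's theorem, any finite family of trajectories of $X^N$ converges in law to the corresponding family for $X$. The maps are monotone and the limit is continuous, so (1) follows.

Suppose $\eta>0$. Then $\cL_\eta$ is elliptic and has a unique invariant probability $\Pi$. The same argument shows that $(x_1,x_2)$ converges to a pair of trajectories of $X$ driven by Brownian motions with correlation $1-\eta'\in[0,1]$, where
\[
2D\eta'=\Gamma:=\int\big((v_1-v_2)^2+2\eta\,v_1v_2\big)\,d\Pi .
\]
Hence $\liminf\Delta(X^N,\eta)\ge\Delta(X,\eta')$.

\medskip

\noindent\textbf{Amplification.} To get (2), it remains to bound $\Gamma$ from below. In this step $c$ and $C$ denote universal constants. Let $\rho_\pm$ be the distance from $V(\theta_1)\pm V(\theta_2)$ to $\Z$. Under the stationary $\cL_\eta$-diffusion, the sum and the difference are martingales. The bracket of the sum grows at a rate between $c$ and $C$. The bracket of the difference grows at a rate at least $c\eta$, and this rate has mean $\Gamma$. Lemma \ref{lem:flat} gives, for all $u>0$,
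\[
\Pi(\rho_+\le u)\le Cu,\qquad\eta\,\Pi(\rho_-\le u)\le Cu\,\Gamma .
\]
The function $V$ is odd and bi-Lipschitz, so
\[
|v_1-v_2|\ge ca\,\big|\sin\pi(\theta_1+\theta_2)\,\sin\pi(\theta_1-\theta_2)\big|\ge ca\,\rho_+\rho_- .
\]
With $\Pi$-probability at least $\frac12$, we have both $\rho_+\ge c$ and $|v_1-v_2|\le2\sqrt\Gamma$, and thus $\rho_-\le C\sqrt\Gamma/a$. Therefore $\eta\le C\,\Gamma^{3/2}/a$. This gives $\eta'\ge\Gamma/2\ge c_0(a\eta)^{2/3}$.

\medskip

\noindent\textbf{Modulus of continuity.} Constants may now depend on everything except $N$ and $r$. Take two trajectories $x_1<x_2$ of $X^N$, started at distance $r\in[1/N,1]$, and let $Z=y_2-y_1$. The ratio $Z/(x_2-x_1)$ lies in $[e^{-1},e]$. By \eqref{eq:y},
\[
dZ=\sqrt{s'}\,(v_2-v_1)\,d\widetilde B+s'v_2\big(b(x_2)-b(x_1)\big)dt,\qquad d\widetilde B=dB+\sqrt{s'}\,b(x_1)\,dt .
\]
By Girsanov's theorem, $\widetilde B$ is a Brownian motion on $[0,1]$ under a probability $\widetilde\PP$ such that $d\PP/d\widetilde\PP$ is bounded in $L^2(\widetilde\PP)$, uniformly in $N$.

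The function $v\circ V^{-1}$ is periodic and Lipschitz, so $|v_2-v_1|\le CN\operatorname{dist}(Z,N^{-1}\Z)$. Thus $\int_0^1\one_{Z\ne z}\,|Z-z|^{-1}d\br{Z}$ is finite for every $z\in N^{-1}\Z$. By the occupation times formula, the local time of $Z$ vanishes at all these points.

Fix $q>2$ such that $\lambda=1-2/q>2\alpha$. Let $F$ be the piecewise affine interpolation of $z^q$ at the non-negative points of $N^{-1}\Z$. It satisfies $zF'(z)\le CF(z)$, $F(z)\ge z^q$ and $F(Z_0)\le Cr^q$. The It\^o--Tanaka formula for $F(Z)$ has no second order term. So $e^{-Ct}F(Z_t)$ is a $\widetilde\PP$-supermartingale, and
\[
\widetilde\PP\Big(\sup_{t\le1}Z_t\ge ur\Big)\le Cu^{-q}\qquad\text{for }u>0 .
\]
Return to $\PP$ by the Cauchy--Schwarz inequality, and cover one period by $O(1/r)$ intervals of length $r$. This gives $\PP(\omega_{X^N}(r)\ge ur)\le Cr^{-1}u^{-q/2}$, and hence
\[
\E\,\omega_{X^N}(r)\le Cr^\lambda\qquad\text{for }1/N\le r\le1 .
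\]

Now let $r<1/N$. Gr\"onwall's lemma gives $\omega_{X^N}(r)\le re^{C_1N^2}$. If $|\log r|\ge2C_1N^2$, then $\omega_{X^N}(r)\le\sqrt r$. Otherwise $\E\,\omega_{X^N}(r)\le CN^{-\lambda}\le C|\log r|^{-\lambda/2}$. In all cases,
\[
\E\,\omega_{X^N}(r)\le C\,|\log r|^{-\lambda/2}\qquad\text{for }r\le\tfrac12,
\]
uniformly in $N$. Each $\omega_X(r)$ is a bounded continuous functional of the flow, and $\lambda/2>\alpha$. So (3) follows from (1) by dominated convergence.
\end{proof}

\end{document}
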